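# A short proof of the numerical characterization of ball quotients in $\mathcal A_g$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantini, Greb and Tamborini, extending work of Möller, Viehweg and Zuo, characterize totally geodesic ball quotients in $\mathcal A_g$ by a stability condition, Arakelov equalities and length equalities. We give a short proof. The equalities add up to one equation, which is the equality case of an inequality proved by counting monomials. A rank argument for matrices then identifies the ball. The argument is the same for compact and open bases, smooth or singular, in every dimension. We also prove the converse directly. It needs a no-branching hypothesis that is missing from the original formulation.

## 1. Statement and comparison with earlier work

### Setting

We work over $\mathbb C$. As in [CGT], $\mathcal A_g$ is a fine moduli space of principally polarized abelian varieties, of level at least $3$. Its universal covering is $\pi:\mathbb H_g\to\mathcal A_g$.

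Let $Y$ be a normal projective variety of dimension $d\ge2$ and $D$ a reduced divisor, possibly zero. Put $U=Y\setminus D$ and $H=K_Y+D$. We assume:

* **(S1)** Some multiple $kH$ is Cartier and base point free, and the morphism it defines embeds $U$.
* **(S2)** $\varphi:U\to\mathcal A_g$ is a proper, generically finite morphism. The associated complex variation of Hodge structure (VHS) $\mathbb E$ of weight one has unipotent monodromy around the components of $D$.

The main theorem of [CGT] is stated on a birational model $(Y_c,D_c)$ of a projective manifold or of a quasi-projective surface. This model satisfies (S1) and (S2), and it has the same period image as the original base. We verify this in the Appendix, so no result of [CGT] is used.

Let $Y^\circ$ be the locus where $Y$ and $D$ are smooth, and put $U^\circ=U\cap Y^\circ$. Since $Y\setminus Y^\circ$ has codimension at least two, we identify reflexive sheaves on $Y$ with their restrictions to $Y^\circ$. Degrees, slopes $\mu$ and stability refer to $H$. Put $T=T_{Y^\circ}(-\log D)$ and $\Omega=T^\vee$, so that $\mu(\Omega)=H^d/d>0$.

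Let $(E=E^{1,0}\oplus E^{0,1},\theta)$ be the logarithmic Higgs bundle of $\mathbb E$. A tangent vector $v$ gives a linear map $\theta_v:E^{1,0}\to E^{0,1}$. Set
$$r=\max_v\operatorname{rk}\theta_v\ \ge 1 .$$
For a sub-VHS $\mathbb V\subset\mathbb E$ define $E_{\mathbb V}$ and $r_{\mathbb V}$ in the same way, and write $h=\operatorname{rk}E_{\mathbb V}^{1,0}$, $h'=\operatorname{rk}E_{\mathbb V}^{0,1}$. The *length* $\zeta(\mathbb V)$ is the largest $m$ for which the iterated Higgs field
$$\theta^{(m)}:\det E_{\mathbb V}^{1,0}\otimes S^mT\longrightarrow \textstyle\bigwedge^{h-m}E_{\mathbb V}^{1,0}\otimes\bigwedge^mE_{\mathbb V}^{0,1}\subset\bigwedge^hE_{\mathbb V}$$
is nonzero.

A *totally geodesic ball* is a closed totally geodesic complex submanifold $X\subset\mathbb H_g$ biholomorphic to $\mathbb B^d$. We call $\varphi$ *unbranched* if it is an immersion at the general point of every prime divisor of $U$ that it does not contract.

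**Theorem.** *Under (S1) and (S2), the following are equivalent.*

**(a)** *$S^m\Omega$ is stable for all $m\ge1$, and $\mathbb E=\mathbb W\oplus\mathbb U$ as a VHS, where $\mathbb U$ is unitary and every irreducible sub-VHS $\mathbb V\subset\mathbb W$ satisfies*
$$\text{(i)}\quad\mu(E_{\mathbb V}^{1,0})-\mu(E_{\mathbb V}^{0,1})=\mu(\Omega),\qquad\qquad\text{(ii)}\quad\zeta(\mathbb V)=\frac{hh'(d+1)}{(h+h')\,d}.$$

**(b)** *$S^m\Omega$ is semistable for $1\le m\le r$, and $\deg E^{1,0}=\dfrac r{d+1}H^d$.*

**(c)** *$\varphi(U)=\pi(X)$ for a totally geodesic ball $X$, and $\varphi$ is unbranched.*

**(d)** *$U$ is smooth, and $\varphi$ lifts to an isomorphism from the universal cover of $U$ onto a totally geodesic ball.*

### Relation to the statement in [CGT]

Theorem 1.2 of [CGT] says that (a) holds if and only if $\varphi(U)$ is a totally geodesic ball quotient. The "if" part, which is what that paper proves, is contained in (a)⇒(c).

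For "only if", [CGT] refers to [MVZ, Prop. 0.1], which assumes that the base itself is locally symmetric. Read literally, as an assertion about the set $\varphi(U)$, this direction is false: a branched double cover keeps the image and destroys (a) (see §6). The equivalence (a)⇔(c) proves it in exactly the cases where it is true.

### Earlier proofs

Viehweg and Zuo [VZ] proved the Arakelov inequality over higher-dimensional bases. Möller, Viehweg and Zuo [MVZ] obtained the characterization for smooth $Y$ with $\Omega$ nef and $H$ ample on $U$, using Yau's uniformization theorem. Difficulties with their non-compact case are discussed in [CGT].

The only proof I know in the generality of [CGT] is the one given there. It runs as follows.

1. It extends the Arakelov inequality to singular pairs and deduces that the Hodge bundles are semistable. This uses Harder–Narasimhan filtrations, the tensor product theorem and Guenancia's theorem [Gu].
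2. It splits off $T$ for each $\mathbb V$ separately. It then proves that $U$ is smooth by the klt case of the Lipman–Zariski conjecture.
3. For compact $U$, it invokes the main theorem of [MVZ].
4. For open surfaces, it proves total geodesy and uses the classification of symmetric domains. It excludes the bidisc by means of a Mumford compactification and Zariski decompositions.

For compact Kähler manifolds, Royden's Schwarz lemma [Ro] gives inequalities of the same shape as (3) below, with the rank of the period domain in place of $r$. Spinaci [Sp] studied their equality case. That method needs a suitable complete metric on the base, which is not available a priori here.

### What is new

The proof of (a)⇒(b)⇒(c) in §§2–3 replaces all four steps. Its only substantial input is the classical Chern–Weil formula for a VHS on a curve. There are three new observations.

* The length is the rank of a matrix. It is therefore additive, and $\mathbb E$ can be treated as a whole.
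* A count of monomials forces the iterated Higgs fields to be injective. No semistability of Hodge bundles is needed.
* Injectivity makes all $\theta_v$ with $v\neq0$ have the same rank. Together with total geodesy, this forces constant holomorphic sectional curvature.

Two ideas come from earlier work. The Higgs subsheaf generated by $\det E^{1,0}$ is used in [VZ, MVZ]. Deducing total geodesy from a holomorphic orthogonal splitting is an idea that [MVZ] and [CGT] attribute to Mok.

Sections 4 and 5 prove (c)⇒(d)⇒(a) without appeal to [MVZ].

## 2. Standard facts

**Variations of Hodge structure** [Gr, De]. A polarized complex VHS on $U^\circ$ is a direct sum of sub-VHS with irreducible local systems. It is unitary exactly when $\theta=0$.

Let $\nabla$ be the Chern connection of the Hodge metric. "Parallel" always refers to Chern connections. The flat connection is $\nabla+\theta+\theta^*$, so $\nabla$ has curvature $R_{v\bar w}=\theta_w^*\theta_v$ on $E^{1,0}$ and $R_{v\bar w}=-\theta_v\theta_w^*$ on $E^{0,1}$. On $\operatorname{Hom}(E^{1,0},E^{0,1})$ this gives
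$$R_{v\bar w}A=-\theta_v\theta_w^*A-A\,\theta_w^*\theta_v. \tag{1}$$

The bundle $\varphi^*T_{\mathcal A_g}$ with the Siegel metric is the parallel subbundle of symmetric elements of $\operatorname{Hom}(E^{1,0},E^{0,1})$, and $d\varphi=\theta$. So where $\varphi$ is an immersion, its image is totally geodesic exactly when $\theta(T)$ is a parallel subbundle.

**Symmetric spaces** [He, IV.7], [KN, IX.7]. A germ of totally geodesic complex submanifold of $\mathbb H_g$ extends to a closed one, which is a simply connected Hermitian symmetric space. It is a ball exactly when its holomorphic sectional curvature is a negative constant. By homogeneity it suffices to check this at one point.

**Chern–Weil on curves** [Si, §6]; see also [VZ, Prop. 2.4]. Consider a polarized complex VHS with unipotent local monodromy on a punctured smooth projective curve. Its logarithmic Higgs bundle has degree $0$, and every $\theta$-invariant subbundle has degree $\le0$. If such a subbundle has degree $0$, the orthogonal projection onto it is holomorphic away from the punctures.

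The usual restriction argument transfers this to $Y$.

**Lemma 1.** *Let $G$ be the logarithmic Higgs bundle of a polarized complex VHS on $U^\circ$ with unipotent monodromy around $D$. Then $\deg G=0$, and every $\theta$-invariant subsheaf $F\subset G$ has $\deg F\le0$. If $\deg F=0$, then outside a subset of codimension at least two in $U$, the sheaf $F$ is a parallel subbundle.*

*Proof.* The saturation $F'$ of $F$ is $\theta$-invariant, and it is a subbundle outside codimension two. Let $C$ be the intersection of $d-1$ general members of $|kH|$. It is a smooth curve, transversal to $D$, and it lies in the part of $Y^\circ$ where $F'$ is a subbundle. Restriction to $C$ gives $\deg G=0$ and $\deg F\le\deg F'\le0$.

Suppose $\deg F=0$. By (S1), every prime divisor meeting $U$ has positive degree, so $F=F'$ in codimension one on $U$. The orthogonal projection $p$ onto $F'$ satisfies $\nabla_{\bar v}p=0$ for $v$ tangent to $C\cap U$. Since $|kH|$ embeds $U$, these vectors are dense in the tangent bundle of $U^\circ$ as $C$ varies. Thus $\nabla^{0,1}p=0$. Since $p=p^*$, we get $\nabla p=0$. ∎

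## 3. The numerical conditions give a ball quotient

### Proof of (a)⇒(b)

The vector $\theta^{(m)}(e_1\wedge\dots\wedge e_h\otimes v^m)$ has as coordinates the $m\times m$ minors of $\theta_v$, multiplied by $\pm m!$. The powers $v^m$ span $S^mT$. Hence
$$\zeta(\mathbb V)=r_{\mathbb V}. \tag{2}$$
Since $\deg E_{\mathbb V}^{0,1}=-\deg E_{\mathbb V}^{1,0}$, conditions (i) and (ii) give
$$\deg E_{\mathbb V}^{1,0}=\frac{hh'}{h+h'}\cdot\frac{H^d}{d}=\frac{r_{\mathbb V}}{d+1}H^d .$$
On $\mathbb U$ we have $\theta=0$. So $r_{\mathbb U}=0$, and $E_{\mathbb U}^{1,0}$ comes from a sub-VHS and has degree $0$. Both the degree and the rank of $\theta_v$ for general $v$ are additive in direct sums. Adding over the summands of $\mathbb E$ gives (b). ∎

### Counting monomials

For $a\in\mathbb Z_{\ge0}^d$ write $|a|=a_1+\dots+a_d$.

**Lemma 2.** *Let $M$ be a nonempty subset of $\Delta=\{a\in\mathbb Z_{\ge0}^d:|a|\le r\}$ that is closed under decreasing coordinates. Then the average of $|a|$ over $M$ is at most $rd/(d+1)$. Equality forces $M=\Delta$.*

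*Proof.* Fix $i$, and cut $M$ into maximal segments $\{b+je_i:0\le j\le\ell\}$, where $b_i=0$. On each segment $|b|+\ell\le r$, so
$$\sum_j j=\sum_j(\ell-j)\le\sum_j(r-|b|-j).$$
Therefore $\sum_Ma_i\le\sum_M(r-|a|)$. Summing over $i$ gives $(d+1)\sum_M|a|\le rd\cdot\#M$.

If equality holds, every segment in every direction ends at $|a|=r$. Since $0\in M$, this gives $M=\Delta$. ∎

**Proposition 3.** *Assume that $S^m\Omega$ is semistable for $1\le m\le r$. Then*
$$\deg E^{1,0}\le\frac r{d+1}H^d. \tag{3}$$
*If equality holds, then:*

1. *Outside codimension two in $U$, the map $\varphi$ is an immersion and $\theta(T)$ is parallel.*
2. *At a general point $x\in U$, we have $\operatorname{rk}\theta_v=r$ for every nonzero $v\in T_x$.*

*Proof.* Put $L=\det E^{1,0}$. Let $F_m$ be the image of $\theta^{(m)}:L\otimes S^mT\to\bigwedge^gE$, and let $f_m$ be its rank. The subsheaf $F=\bigoplus_{m=0}^rF_m$ of $\bigwedge^gE$ is $\theta$-invariant. Each $F_m$ is a torsion-free quotient of a semistable sheaf, so $\mu(F_m)\ge\deg L-mH^d/d$.

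At a general point $x$, the kernels of the maps $\theta^{(m)}$ form a homogeneous ideal $I$ in the polynomial ring $S^\bullet T_x$. The quotient has dimension $f_m$ in degree $m\le r$ and vanishes in higher degrees. Fix a monomial order. As Macaulay observed, the monomials that are not leading monomials of elements of $I$ form a basis of the quotient. Their exponents form a set $M$ as in Lemma 2, so $\sum mf_m\le\frac{rd}{d+1}\operatorname{rk}F$. With Lemma 1 we obtain
$$0\ \ge\ \deg F\ \ge\ \sum_{m=0}^r f_m\Big(\deg L-\frac mdH^d\Big)\ \ge\ \operatorname{rk}F\cdot\Big(\deg L-\frac r{d+1}H^d\Big).$$
This proves (3).

Suppose equality holds. Then $M=\Delta$, so $I$ vanishes in degrees $\le r$. In particular $v^r\notin I$ for $v\ne0$. So $\theta_v$ has a nonzero $r\times r$ minor, which is statement 2.

Also $\deg F=0$. By Lemma 1, $F$ is a parallel subbundle outside codimension two. Since $\nabla$ preserves the grading, the same holds for
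$$F_1=L\otimes\theta(T)\subset L\otimes\operatorname{Hom}(E^{1,0},E^{0,1}).$$
Its rank is $f_1=d$, which gives statement 1. ∎

### Proof of (b)⇒(c)

By Proposition 3, $\varphi$ is unbranched and is a totally geodesic immersion near a general point $x$. So a local lift of $\varphi$ maps onto an open subset of a closed totally geodesic complex submanifold $X\subset\mathbb H_g$ of dimension $d$.

*$X$ is a ball.* Let $0\ne v\in T_x$ and $A=\theta_v$. A parallel subbundle is invariant under curvature, so (1) gives $AA^*A\in\theta(T_x)$. Let $\lambda>0$ be the largest eigenvalue of $A^*A$. The element
$$A(A^*A-\lambda)\in\theta(T_x)$$
kills both $\ker A$ and the $\lambda$-eigenspace, so its rank is less than $r$. By statement 2 it is zero.

Thus $AA^*A=\lambda A$ and $|A|^2=\operatorname{tr}A^*A=r\lambda$. By (1), the holomorphic sectional curvature in the direction $A$ is
$$\frac{\langle R_{v\bar v}A,A\rangle}{|A|^4}=-\frac{2\lambda}{|A|^2}=-\frac2r .$$
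This does not depend on $v$, so $X$ is a ball.

*The image is $\pi(X)$.* The universal cover of $U$ is normal and connected, hence irreducible. By the identity theorem, the lift of $\varphi$ maps all of it into $X$. So $\varphi(U)\subset\pi(X)$. As $\varphi$ is proper, $X\cap\pi^{-1}(\varphi(U))$ is a closed analytic subset of $X$. It has interior points, so it equals $X$. ∎

This completes the proof of the "if" part of [CGT, Theorem 1.2].

## 4. Proof of (c)⇒(d)

Let $U\xrightarrow{\beta}Z\xrightarrow{\nu}\mathcal A_g$ be the Stein factorization of $\varphi$. Here $Z$ is normal and $\nu$ is finite. The map $\beta$ is proper, and it is an isomorphism over the complement of a subset of codimension at least two in $Z$. Since $\varphi$ is unbranched, $\nu$ is an immersion outside codimension two.

A lift $\tilde\nu:\tilde Z\to\mathbb H_g$ to the universal cover lands in a countable union of translates of $X$. As $\tilde Z$ is irreducible, it lands in one of them, which we may take to be $X$. Its image contains an open subset of $X$, so the monodromy group $\Gamma$ preserves $X$.

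We obtain a finite map from $Z$ to the manifold $\Gamma\backslash X$ that is étale in codimension one. By purity of the branch locus it is a covering. Hence $Z$ is smooth and $\tilde\nu:\tilde Z\to X$ is an isomorphism.

It remains to show that $\beta$ is an isomorphism. Let $(s_j)$ be a basis of $H^0(Y,kH)$. By Hartogs' theorem, $s_j|_U=\beta^*t_j$ for pluricanonical forms $t_j$ on $Z$. The $s_j$ have no common zero, so neither do the $t_j$. Thus the embedding of $U$ given by the $s_j$ factors through $\beta$. So $\beta$ is injective, and it is an isomorphism by Zariski's main theorem. ∎

## 5. Proof of (d)⇒(a)

Scale the induced metric on $U$ so that its curvature is
$$R_{v\bar w}u=-\langle v,w\rangle u-\langle u,w\rangle v. \tag{4}$$
Let $\omega$ be the Chern form of $K_U$, so that $\omega(v,\bar v)=\frac i{2\pi}(d+1)|v|^2$.

The volume of $U$ is finite. Indeed, by the Schwarz lemma, the metric is dominated by the Poincaré metric on the punctured polydiscs at the boundary of a normal crossing compactification.

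### Computing degrees on $U$

The following lemma is trivial when $D=0$.

**Lemma 4.** *There are smooth metrics on the $\mathbb Q$-line bundle $H$ whose Chern forms $\omega_n$ have compact support in $U$, satisfy $0\le\omega_n\le C\omega$ with $C$ independent of $n$, and equal $\omega$ on any given compact subset of $U$ for large $n$.*

*Proof.* We use the standard description of the ends of a ball quotient of finite volume [HS, Mo]. Outside a compact set, $U$ is a finite disjoint union of cusps
$$\Lambda\backslash\{(z,\xi)\in\mathbb C\times\mathbb C^{d-1}:\ y:=\operatorname{Im}z-|\xi|^2>y_0\}.$$
The group $\Lambda$ acts affinely and preserves $y$. It has a finite-index subgroup of Heisenberg translations. This subgroup preserves $dz\wedge d\xi_1\wedge\dots\wedge d\xi_{d-1}$, acts cocompactly on the level sets of $y$, and, after rescaling, contains $z\mapsto z+2\pi$.

After replacing $k$ by a multiple, $s=(dz\wedge d\xi_1\wedge\dots\wedge d\xi_{d-1})^k$ is defined on each cusp. Its squared norm is a constant times $y^{k(d+1)}$.

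We claim that $s$ extends to a generator of $kH$ near $D$. Let $(s_j)$ be a basis of $H^0(Y,kH)$, and write $s_j=q_js$ on a cusp. We use Koecher's argument. Expand $q_j=\sum_\ell\vartheta_\ell(\xi)e^{i\ell z}$. Since $q_j$ is bounded on a level set $y=y_1$, we have $|\vartheta_\ell(\xi)|\le c\,e^{\ell(y_1+|\xi|^2)}$ with $c$ independent of $\ell$. By Liouville's theorem, $\vartheta_\ell=0$ for $\ell<0$ and $\vartheta_0$ is a constant $c_j$. Hence $q_j=c_j+O(e^{-y})$.

If all $c_j$ vanished, the volume form $\sum|s_j|^{2/k}$ would be integrable on this cusp. But $Y$ is normal, so the cusp contains the intersection of $U$ with a neighbourhood of some point of $D\cap Y^\circ$. At that point some $s_j$ has a pole of order $k$, and $|s_j|^{2/k}$ is not integrable.

So on each cusp some $c_j$ is nonzero, and $\sum|q_j|$ is bounded above and away from zero near $D$. The $s_j$ generate $kH$, so the claim follows from the Riemann extension theorem.

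Now put $t=\log y$. On the cusps,
$$\omega=-(d+1)\tfrac i{2\pi}\partial\bar\partial t\ \ge\ (d+1)\tfrac i{2\pi}\partial t\wedge\bar\partial t .$$
Choose a smooth concave function $\chi$ with $\chi(x)=x$ for $x\le0$ and $\chi$ constant for $x\ge1$. For large $n$, replace $t$ by $n+\chi(t-n)$ in the formula for the norm of $s$. The new norm is constant near $D$, so by the claim it defines a smooth metric over $Y$. On the cusps its Chern form is
$$\omega_n=\chi'(t-n)\,\omega-(d+1)\chi''(t-n)\tfrac i{2\pi}\partial t\wedge\bar\partial t .$$
Take $C=1+\sup|\chi''|$. ∎

Let $\mathcal L$ be an algebraic line bundle on $Y^\circ$, and let $c_1(\mathcal L)$ be the Chern form of any smooth metric on $\mathcal L|_U$. Then
$$\deg\mathcal L=\int_Uc_1(\mathcal L)\wedge\omega_n^{d-1}. \tag{5}$$
This is clear for a metric that is smooth on an extension of $\mathcal L$ to a resolution of $Y$. By Stokes' theorem the integral does not depend on the metric. Taking $\mathcal L=\det\Omega$ and using dominated convergence gives $H^d=\int_U\omega^d$.

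### The equalities (i) and (ii)

Decompose $\mathbb E$ into irreducible summands. Let $\mathbb U$ be the sum of the unitary ones and $\mathbb W$ the sum of the others. Let $\mathbb V\subset\mathbb W$ be an irreducible sub-VHS, and now write $\theta\ne0$ for its Higgs field.

By total geodesy, the map $\theta:T\to\operatorname{Hom}(E_{\mathbb V}^{1,0},E_{\mathbb V}^{0,1})$ is parallel, so it commutes with curvature. By (1) and (4),
$$\theta_v\theta_w^*\theta_u+\theta_u\theta_w^*\theta_v=\langle v,w\rangle\theta_u+\langle u,w\rangle\theta_v. \tag{6}$$

For a unit vector $u=v=w$, this says that $\theta_v^*\theta_v$ is a projection. Its trace is $\operatorname{rk}\theta_v$. This integer varies continuously on the connected unit tangent bundle, so it equals $r_{\mathbb V}$. Hence $c_1(E_{\mathbb V}^{1,0})=\frac{r_{\mathbb V}}{d+1}\omega$, and (5) gives
$$\deg E_{\mathbb V}^{1,0}=\frac{r_{\mathbb V}}{d+1}H^d. \tag{7}$$

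For an orthonormal frame $(e_i)$ put $P=\sum\theta_{e_i}^*\theta_{e_i}$ and $Q=\sum\theta_{e_i}\theta_{e_i}^*$. Setting $v=w=e_i$ in (6) and summing gives $Q\theta_u+\theta_uP=(d+1)\theta_u$.

So the endomorphism $P\oplus(d+1-Q)$ of $E_{\mathbb V}$ commutes with $\theta$. It is parallel and self-adjoint, hence flat. By irreducibility it is a scalar $\alpha$. Since $\operatorname{tr}P=\operatorname{tr}Q=d\,r_{\mathbb V}$, we get
$$h\alpha=d\,r_{\mathbb V}=h'(d+1-\alpha),\qquad\text{so}\qquad d+1=d\,r_{\mathbb V}\Big(\frac1h+\frac1{h'}\Big).$$
By (2), this is (ii). Together with (7) it gives (i).

### Stability

This is the usual Kobayashi–Lübke argument [Kb, V.8]. By duality it suffices to treat $S^mT$. By (4), its curvature $R$ is bounded and satisfies
$$\tfrac i{2\pi}R\wedge\omega^{d-1}=-\tfrac md\,\omega^d\cdot\mathrm{id}.$$

Let $N\subset S^mT$ be saturated with $0<\operatorname{rk}N<\operatorname{rk}S^mT$. On the part of $U$ where $N$ is a subbundle, let $p$ be the orthogonal projection onto it. The induced metric has Chern form $\frac i{2\pi}\operatorname{tr}(pR)-\sigma$, where $\sigma\ge0$ vanishes only where $\nabla p=0$.

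By (4), the operators $R_{v\bar w}$ span $\mathfrak{gl}(T_x)$, which acts irreducibly on $S^mT_x$. So $N$ is not parallel, and $\sigma\not\equiv0$.

The map $\det N\to\bigwedge^{\operatorname{rk}N}S^mT$ vanishes only in codimension at least two. By the Poincaré–Lelong formula, (5) therefore holds for the induced metric. Dominated convergence and Fatou's lemma give
$$\deg N\ \le\ -\frac md\operatorname{rk}N\cdot H^d-\int_U\sigma\wedge\omega^{d-1}\ <\ \operatorname{rk}N\cdot\mu(S^mT).$$
This proves (a), and the Theorem. ∎

## 6. Two complements

**"Unbranched" cannot be omitted.** Let $B\to\mathcal A_g$ satisfy (d) with $B$ compact, for example a compact unitary Shimura variety of PEL type uniformized by $\mathbb B^d$. Let $\rho:Y\to B$ be the double cover branched along a smooth member of $|2\ell K_B|$, with $\ell$ large.

Then $K_Y=(\ell+1)\rho^*K_B$ is ample, so $Y$ is its own canonical model. The pulled-back family satisfies all standing assumptions of [CGT], and its period image is that of $B$. However, on $Y$,
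$$\deg E^{1,0}=\frac1{\ell+1}\cdot\frac r{d+1}K_Y^d .$$
So (b) fails, and hence so does (a).

**For log canonical pairs the stability hypothesis is redundant.** This remark is not used above. Suppose $(Y,D)$ is log canonical, as in [CGT]. Divisors contracted by $|kH|$ have degree zero, so semistability can be tested on the log canonical model. There $\Omega$ is semistable by [Gu, Theorem A]. Its symmetric powers are then semistable too, by restriction to curves [Fl].

Thus (3) always holds for such pairs, and the single equation $\deg E^{1,0}=\frac r{d+1}H^d$ is equivalent to (a)–(d).

## Appendix. The model satisfies (S1) and (S2)

The model is part of the statement of [CGT, Theorem 1.2], and its construction is due to those authors. We check its properties from standard results.

The data are a smooth projective variety $Y_0$, a simple normal crossing divisor $D_0$, and a generically finite period map $\varphi_0:Y_0\setminus D_0\to\mathcal A_g$. The monodromy around each component of $D_0$ is unipotent and of infinite order. Either $D_0=0$ or $d=2$.

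Then $\varphi_0$ is proper [Gr, §9], and $K_{Y_0}+D_0$ is big [Zu, Theorem 0.1]. Every holomorphic map $\mathbb C\to\mathcal A_g$ is constant, since it lifts to a bounded domain.

**The case $D_0=0$.** The model $Y$ is the canonical model, which has canonical singularities and ample $K_Y$ [BCHM]. Take a resolution of $Y$ that dominates $Y_0$. Its fibres over $Y$ are rationally chain connected [HM]. The period map is therefore constant on them and descends to $Y$.

**The case $d=2$.** Run the log minimal model program [Fu]. Let $(Y',D')$ be one of its dlt stages, and suppose the period map has descended to a proper map on $U'=Y'\setminus D'$.

Let $B\not\subset D'$ be an irreducible curve with $B^2<0$ and $(K_{Y'}+D')\cdot B\le0$. Let $n$ be the number of points of its normalization $\tilde B$ that lie over $D'$. Adjunction [Ko, §4.1] gives
$$2\,\mathrm{genus}(\tilde B)-2+n\le(K_{Y'}+D'+B)\cdot B<0 .$$
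So $\tilde B=\mathbb P^1$ and $n\le1$, and the period map is constant on $B\cap U'$. Properness then forces $B\subset U'$.

If instead a step contracts a component of $D'$, its image lies on the new boundary. Otherwise the image would be a klt surface point, whose local fundamental group is finite. This would contradict the infinite monodromy.

So at each step $U'$ is the full preimage of the new open part, and the period map descends to a proper map. The open part stays smooth, because only $(-1)$-curves are contracted in it.

On the log minimal model, $K_{Y'}+D'$ is big and semiample [Fu]. The curves $B\not\subset D'$ with $(K_{Y'}+D')\cdot B=0$ form a negative definite configuration, by the Hodge index theorem. By the argument above they lie in $U'$ and are contracted by the period map. In particular they are $(-2)$-curves. Contracting them to Du Val points [Ar] gives the projective model $(Y,D)$, and (S2) holds on it.

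The birational morphism from $Y$ to the log canonical model contracts only curves in $D$. By Zariski's main theorem it embeds $U$, which gives (S1).

In both cases $\varphi_0$ and $\varphi$ have the same Stein factorization. So they have the same image, and one is unbranched exactly when the other is.
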